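\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator*{\wlim}{w-lim}

\begin{document}
\title[On the fixed point property in direct sums]{On the fixed point property in direct sums with
a strongly regular or asymptotically smooth summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any Banach space with the weak fixed point property for nonexpansive mappings. We prove
that $X\oplus Y$ has this property under every strictly monotone norm whenever $Y$ is strongly
regular, in particular whenever $Y$ is reflexive or has the Radon--Nikod\'ym property. We prove it
also for $Y$ isomorphic to an asymptotically uniformly smooth space, for example to a subspace of
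$c_0$. Nothing is assumed about the particular norm of $Y$. If $X$ has weak normal structure, every
monotone norm is allowed.
\end{abstract}

\maketitle

\section{Introduction}

A self-mapping $T$ of a subset $C$ of a Banach space is called nonexpansive when
\[
\|Tx-Ty\|\le\|x-y\|\qquad (x,y\in C).
\]
The space has the weak fixed point property (WFPP) if such a mapping has a fixed point whenever $C$
is nonempty, convex and weakly compact. It has weak normal structure if each convex weakly compact
set $C$ of positive diameter contains a point $x$ with $\sup_{y\in C}\|x-y\|<\diam C$.

The first general results date from 1965, when F. Browder \cite{Br} and D. G\"ohde \cite{God}
treated uniformly convex spaces and W. A. Kirk \cite{Ki} derived WFPP from weak normal structure.
D. Alspach \cite{Al} found that $L_1[0,1]$ fails WFPP. B. Maurey \cite{Ma} established the property
for $c_0$, and P.-K. Lin \cite{Li} for spaces with a $1$-unconditional basis. The classical theory
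is presented in \cite{GoKi}.

These positive results depend on the given norm. In 2026 it became clear that isomorphic conditions
can also suffice. A preprint of OpenAI \cite{OA} proves the fixed point property for all reflexive
spaces. As reported in \cite{Ba}, a note of R. Tanaka \cite{Ta} extends the argument to weakly
compact sets in spaces with the Radon--Nikod\'ym property (RNP). C. S. Barroso \cite{Ba} proved WFPP
for all spaces isomorphic to subspaces of $c_0$, and for some others in which weakly null sequences
have small sums.

The study of direct sums began with the work of Belluce, Kirk and Steiner \cite{BKS} on normal
structure, which was continued by T. Landes \cite{La1,La2}. The problem is harder when one knows only
that a summand $X$ has WFPP, because there is then no geometric condition to pass to the sum.
S. Prus and A. Wi\'snicki \cite{PW} obtained WFPP for $X\oplus Y$ with a strictly monotone norm when
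$Y$ has property asymptotic (P) and $X$, besides WFPP, has the weak Banach--Saks property.
Wi\'snicki \cite{Wi1} removed the last hypothesis and also allowed $Y$ to be uniformly convex in every
direction. See \cite{Wi2} for results with geometric conditions on all summands. To our knowledge,
the permanence theorems valid for every $X$ with WFPP all impose on $Y$ a condition stronger than
weak normal structure. They do not cover $Y=c_0$, nor all renormings of $\ell_2$. The results of
\cite{OA,Ta,Ba} do not settle these cases either: $X$ may be, for instance, a renorming of $L_1[0,1]$,
and then no isomorphic property of $X\oplus Y$ can imply WFPP.

In Section 3 we remove all conditions on the norm of $Y$. Theorem \ref{Th1} says that if $X$ has
WFPP and $Y$ is strongly regular, then $X\oplus Y$ has WFPP for every strictly monotone norm. This
includes every reflexive $Y$ and every $Y$ with RNP. If $X$ has weak normal structure, the norm need
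only be monotone, so the maximum norm is allowed. Theorem \ref{Th2} gives both assertions for $Y$
isomorphic to an asymptotically uniformly smooth space. In each case we show that the
Goebel--Karlovitz lemma holds, for a suitable sequence, in the $X$-coordinate alone. Taking $X=\{0\}$
recovers the main theorems of \cite{OA,Ta,Ba}, which are not used in the proofs. We do, however,
borrow the switching idea of \cite{OA}; see the remark after Theorem \ref{Th1}.

\section{Preliminaries}

All spaces are real, and $\mathcal U$ is a fixed free ultrafilter on $\mathbb N$. Weak limits along
ultrafilters are taken in weakly compact sets, where they always exist. We use without comment that
an upper bound for the norm is preserved by such limits.

Suppose that a Banach space $E$ fails WFPP. Zorn's lemma then gives a convex weakly compact set
$K\subset E$ with more than one point, and a nonexpansive mapping $T:K\to K$ which leaves no smaller
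nonempty closed convex set invariant. After a dilation, $\diam K=1$. We call such a $K$, with its
mapping $T$, a \emph{minimal set}. It is separable, because the closed convex invariant hull of a
point is separable. Put
\[
\delta(x)=\|Tx-x\|\qquad(x\in K).
\]
This function is $2$-Lipschitz. A sequence $(y_n)$ in $K$ with $\delta(y_n)\to0$ is an approximate
fixed point sequence.

Such sequences are provided by the resolvents. For $u\in K$, let $R_nu$ be the unique solution
$y\in K$ of $y=\frac1nu+(1-\frac1n)Ty$, given by the contraction principle. The equation shows that
$R_n$ is nonexpansive and that
\begin{equation}\label{res}
\delta(R_nu)\le\frac1n,\qquad \|R_nu-x\|\le\|u-x\|+n\delta(x)\qquad(u,x\in K).
\end{equation}

The next lemma is due to K. Goebel \cite{Go} and L. Karlovitz \cite{Ka}.

\begin{lemma}\label{GK}
If $(y_n)$ is an approximate fixed point sequence in a minimal set $K$, then $\|y_n-z\|\to1$ for all
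$z\in K$.
\end{lemma}

We need a dual form of it (compare \cite{OA}). Let $(z_k)$ be dense in $K$, put
$z_0=\sum_{k\ge1}2^{-k}z_k\in K$, and choose $f_n\in E^*$ with $\|f_n\|\le1$ and
$f_n(y_n-z_0)=\|y_n-z_0\|$. The numbers $1-f_n(y_n-z_k)$ are nonnegative, and their sum with weights
$2^{-k}$ equals $1-\|y_n-z_0\|$. Hence each of them tends to $0$, and
\begin{equation}\label{det}
\lim_{n\to\infty}f_n(y_n-z)=1\qquad(z\in K).
\end{equation}
Since $\|f_n\|\le1$, the convergence is uniform on norm compact subsets of $K$.

Let $\mathcal G$ be the family of all nonexpansive mappings $G:K\to K$ for which there is a constant
$C$ with $\|Gx-x\|\le C\delta(x)$ for all $x\in K$. It is convex, it contains the identity, and it
contains $T\circ G$ together with $G$. Minimality therefore gives the following fact.

\begin{lemma}\label{dense}
For every $a\in K$, the set $\{Ga:G\in\mathcal G\}$ is norm dense in $K$.
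\end{lemma}

We now describe the two classes of summands. A slice of a bounded convex set $C\subset Y$ is a set
\[
\{y\in C:\psi(y)>\sup\psi(C)-\beta\},\qquad \psi\in Y^*,\ \|\psi\|=1,\ \beta>0.
\]
The space $Y$ is \emph{strongly regular} if every nonempty closed bounded convex subset has convex
combinations of slices of arbitrarily small diameter. Spaces with RNP are strongly regular, as are
spaces with the point of continuity property and duals of spaces not containing $\ell_1$; see
\cite{GGMS}. Bourgain's lemma \cite[Lemma II.1]{GGMS} states that every nonempty relatively weakly
open subset of a closed bounded convex set $C$ contains a convex combination of slices of $C$.

\begin{lemma}\label{sr}
Let $C$ be a closed bounded convex subset of a strongly regular space $Y$, let $\ell\in Y^*$, and
suppose that $U=\{y\in C:\ell(y)>t\}$ is nonempty. Then $U$ contains convex combinations of slices of
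$C$ of arbitrarily small diameter.
\end{lemma}

\begin{proof}
Take a convex combination $\sum\lambda_sS_s$ of slices of $\overline U$ of small diameter. Each
$S_s\cap U$ is nonempty and relatively weakly open in $C$. Apply Bourgain's lemma to these sets and
use the convexity of $U$.
\end{proof}

The modulus of asymptotic smoothness of a norm $|\cdot|$ on $Y$ is
\[
\bar\rho(t)=\sup_{|x|=1}\ \inf_{\dim(Y/Y_0)<\infty}\ \sup_{y\in Y_0,\ |y|\le t}|x+y|-1,
\]
where $Y_0$ runs over closed subspaces. The norm is \emph{asymptotically uniformly smooth} if
$\bar\rho(t)/t\to0$ as $t\to0$; see \cite{JLPS}. For a bounded weakly null net, the distance to any
such $Y_0$ tends to $0$. Consequently,
\begin{equation}\label{aus}
\limsup_\lambda|x+y_\lambda|\le|x|+|x|\,\bar\rho(s/|x|)
\end{equation}
whenever $x\ne0$ and $(y_\lambda)$ is a weakly null net with $|y_\lambda|\le s$. Subspaces of $c_0$
are asymptotically uniformly smooth. Every separable space with Szlenk index at most $\omega$ has an
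equivalent norm of this kind \cite{KOS}.

\section{Results}

A norm $\|\cdot\|_Z$ on $\mathbb R^2$ is monotone if it is nondecreasing in each variable on the
positive quadrant, and strictly monotone if it is strictly increasing in each variable there. Given a
monotone norm, $X\oplus_ZY$ is the space $X\times Y$ with
$\|(x,y)\|=\|(\|x\|,\|y\|)\|_Z$. Multiplying the norms of $X$ and $Y$ by constants, we may assume that
$\|(1,0)\|_Z=\|(0,1)\|_Z=1$. The coordinate maps $P(x,y)=x$ and $Q(x,y)=y$ then have norm at most $1$.

Let $f$ be a functional on $X\oplus_ZY$ with $\|f\|\le1$, put $g(y)=f(0,y)$, and let $v=(x,y)$.
Replacing $y$ by a vector of the same norm does not change $\|v\|$. Hence
\begin{equation}\label{dual0}
f(x,0)+\|g\|\,\|y\|\le\|v\|,
\end{equation}
which can be written as
\begin{equation}\label{dual}
\|g\|\,\|Qv\|-g(Qv)\le\|v\|-f(v).
\end{equation}

Our first construction works in any Banach space. Let $K$ be a minimal set, let $(y_n)$ be an
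approximate fixed point sequence in $K$ converging weakly to $a$, and let $f_n$ be functionals of norm
at most $1$ satisfying (\ref{det}). A mapping $\Psi:K\times K\to K$ will be called a \emph{switch of
weight} $w\in(0,1]$ if, for some constant $C$ and all $x,x',b\in K$,
\begin{equation}\label{sw}
\begin{aligned}
\|\Psi(x,b)-\Psi(x',b)\|&\le w\|x-x'\|,\\
\|\Psi(x,b)-x\|&\le1-w+C\delta(x).
\end{aligned}
\end{equation}
Its \emph{increment} is the vector
\[
\frac1w\,\wlim_{j\to\mathcal U}\bigl(\Psi(a,y_j)-\Psi(y_j,y_j)\bigr).
\]
Let $D$ be the set of all increments. It lies in the unit ball. If $G\in\mathcal G$, then
$\Psi(x,b)=Gx$ is a switch of weight $1$ with increment $Ga-a$. Lemma \ref{dense} thus gives
\begin{equation}\label{KD}
K-a\subset\overline D.
\end{equation}

\begin{lemma}\label{refine}
Let $d^1,\dots,d^m\in D$, $\varepsilon>0$ and $N\in\mathbb N$. There are integers
$N<n_1<\dots<n_M$, positive numbers $\alpha_1,\dots,\alpha_M$ with sum $1$, and vectors $d_i^s\in D$
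such that, for $s=1,\dots,m$,
\[
\Bigl\|d^s-\sum_{i=1}^M\alpha_id_i^s\Bigr\|\le\varepsilon
\qquad\text{and}\qquad
\sum_{i=1}^M\alpha_i\bigl(1-f_{n_i}(d_i^s)\bigr)\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $d^s$ be the increment of a switch $\Psi^s$ of weight $w_s$, and let $C\ge1$ serve in (\ref{sw})
for all these switches. Put $\varepsilon_i=2^{-i-2}\varepsilon\min_sw_s$. We choose inductively
integers $N<n_1<n_2<\dots$ and points $p_i=G_ia$ with $G_i\in\mathcal G$.

Suppose that $p_1,\dots,p_{i-1}$ have been chosen. For $\theta=(\theta_1,\dots,\theta_{i-1})$ with
$\theta_l\ge0$ and $\sum\theta_l\le1$, put
\[
u(\theta,b)=\sum_{l<i}\theta_lp_l+\Bigl(1-\sum_{l<i}\theta_l\Bigr)b,\qquad
z^s(\theta)=\wlim_{j\to\mathcal U}\Psi^s(u(\theta,y_j),y_j).
\]
For $i=1$ the tuple $\theta$ is empty. Since
$\|z^s(\theta)-z^s(\theta')\|\le\sum|\theta_l-\theta_l'|$, the points $z^s(\theta)$ form a norm compact
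subset of $K$. By (\ref{det}) we can take $n_i$ so large that $C\delta(y_{n_i})\le\varepsilon_i$ and
$f_{n_i}(y_{n_i}-z)\ge1-\varepsilon_i$ for all $z$ in this subset. Lemma \ref{dense} gives $p_i=G_ia$
with $\|p_i-y_{n_i}\|\le\varepsilon_i/(2C)$. Then, for all $s$ and $\theta$,
\begin{equation}\label{choice}
C\delta(p_i)\le2\varepsilon_i,\qquad f_{n_i}(p_i-z^s(\theta))\ge1-2\varepsilon_i.
\end{equation}

The sequence $(p_i)$ converges weakly to $a$. By Mazur's theorem, some convex combination satisfies
$\|\sum_{i\le M}\alpha_ip_i-a\|\le\varepsilon$. We now fix $s$ and drop it from the notation. Put
$z_i=z(\alpha_1,\dots,\alpha_i)$ for $0\le i\le M$. When $\alpha_i>0$, define
\[
\Psi_i(x,b)=\Psi\Bigl(\sum_{l<i}\alpha_lp_l+\alpha_iG_ix+\sum_{l>i}\alpha_lb,\ b\Bigr).
\]
This mapping is $\alpha_iw$-Lipschitz in $x$. The first argument of $\Psi$ on the right is within
$1-\alpha_i+\|G_ix-x\|$ of $x$, so (\ref{sw}) gives
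\begin{align*}
\|\Psi_i(x,b)-x\|&\le w(1-\alpha_i)+\|G_ix-x\|+\|\Psi(x,b)-x\|\\
&\le1-\alpha_iw+C'\delta(x)
\end{align*}
for some $C'$. Thus $\Psi_i$ is a switch of weight $\alpha_iw$. Since $G_ia=p_i$ and
$\|G_iy_j-y_j\|\to0$ as $j\to\infty$, its increment is
\[
d_i=\frac{z_i-z_{i-1}}{\alpha_iw}.
\]
When $\alpha_i=0$ we have $z_i=z_{i-1}$, and we discard this index. It follows that
$\sum\alpha_id_i=(z_M-z_0)/w$. Here $z_0$ is the weak limit of $\Psi(y_j,y_j)$, and $z_M$ is within
$w\varepsilon$ of the weak limit of $\Psi(a,y_j)$. This proves the first inequality.

For the second one, note that $u((\alpha_1,\dots,\alpha_i),b)$ is within $1-\alpha_i$ of $p_i$ for
every $b\in K$. By (\ref{sw}) and (\ref{choice}),
\[
\|z_i-p_i\|\le w(1-\alpha_i)+1-w+C\delta(p_i)\le1-\alpha_iw+2\varepsilon_i.
\]
Using (\ref{choice}) once more, we get
\[
f_{n_i}(z_i-z_{i-1})=f_{n_i}(p_i-z_{i-1})-f_{n_i}(p_i-z_i)\ge\alpha_iw-4\varepsilon_i.
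\]
Hence $\alpha_i(1-f_{n_i}(d_i))\le4\varepsilon_i/w\le2^{-i}\varepsilon$, and it remains to sum over
$i$.
\end{proof}

We can now prove the Goebel--Karlovitz lemma for one coordinate.

\begin{lemma}\label{main}
Let $K$ be a minimal set in $X\oplus_ZY$, where the norm of $Z$ is monotone, and let $(y_n)$ be an
approximate fixed point sequence in $K$. Assume that
\begin{enumerate}
\item[(a)] $Y$ is strongly regular, or
\item[(b)] the sequence $(Qy_n)$ converges in norm.
\end{enumerate}
Then, along a subsequence,
\begin{equation}\label{GKX}
\lim_{n\to\infty}\|P(y_n-z)\|=1\qquad(z\in K).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $Y$ by the closed span of $Q(K)$, we may assume that $Y$ is separable. Choose $f_n$ as in
(\ref{det}) and put $g_n(y)=f_n(0,y)$. After passing to a subsequence, $(y_n)$ converges weakly to
some $a\in K$, $(g_n)$ converges weak$^*$ to some $g$, and $\|g_n\|\to c$.

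In case (b) we can arrange that $g_n\to g$ in norm. Indeed, let $f_n'(x,y)=f_n(x,0)+g(y)$. As
$\|g\|\le c$, inequality (\ref{dual0}) shows that $t_n=\max\{1,\|f_n'\|\}\to1$. Also
$(g-g_n)(Q(y_n-z))\to0$ for $z\in K$, because $(Qy_n)$ converges in norm. So the functionals
$f_n'/t_n$ satisfy (\ref{det}). We use them in place of $f_n$, and then $c=\|g\|$.

In both cases put
\[
h_n(y)=\|g_n\|\,\|y\|-g_n(y),\qquad h(y)=c\|y\|-g(y).
\]
These functions are nonnegative, convex and $2$-Lipschitz, and $h_n\to h$ pointwise. By (\ref{dual}),
\begin{equation}\label{hn}
h_n(Qv)\le1-f_n(v)\qquad(\|v\|\le1).
\end{equation}
Let $D$ be the set of increments associated with $(y_n)$. We claim that
\begin{equation}\label{claim}
h(Qd)=0\qquad(d\in D).
\end{equation}

In case (b), $h_n\to h$ uniformly on the unit ball. Given $\varepsilon>0$, take $N$ such that
$|h_n-h|\le\varepsilon$ there for $n>N$, and apply Lemma \ref{refine} to $d$. Convexity and (\ref{hn})
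give
\[
h(Qd)\le2\varepsilon+\sum_i\alpha_ih(Qd_i)\le3\varepsilon+\sum_i\alpha_ih_{n_i}(Qd_i)\le4\varepsilon,
\]
which proves (\ref{claim}).

In case (a), suppose that $h(Qd^0)=5\eta>0$ for some $d^0\in D$. Let $y^*$ be a norm one functional
norming $Qd^0$, and put $\ell=cy^*-g$. Then $\ell\le h$ and $\ell(Qd^0)=5\eta$. Let $C$ be the closed
convex hull of $Q(D)$. Lemma \ref{sr} gives slices
\[
S_s=\{y\in C:\psi_s(y)>\sup\psi_s(C)-\beta_s\},\qquad s=1,\dots,m,
\]
and a convex combination $S=\sum\lambda_sS_s$ such that $\diam S\le\eta$ and $h>4\eta$ on $S$.

Take $\varepsilon>0$ with $3m\varepsilon<\min\{\eta,\beta_1,\dots,\beta_m\}$. Choose $d^s\in D$ with
$\psi_s(Qd^s)\ge\sup\psi_s(C)-\varepsilon$, and put $v=\sum\lambda_sQd^s\in S$. Choose $N$ so that
$h(v)\le h_n(v)+\eta$ for $n>N$, and apply Lemma \ref{refine} to $d^1,\dots,d^m$. We obtain
\[
\sum_i\alpha_i\sum_s\Bigl[\bigl(\sup\psi_s(C)-\psi_s(Qd_i^s)\bigr)
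+\bigl(1-f_{n_i}(d_i^s)\bigr)\Bigr]\le3m\varepsilon .
\]
Both terms in the bracket are nonnegative. Hence there is one index $i$ such that $Qd_i^s\in S_s$ and
$1-f_{n_i}(d_i^s)\le\eta$ for all $s$. The vector $v'=\sum\lambda_sQd_i^s$ belongs to $S$, and
$h_{n_i}(v')\le\eta$ by (\ref{hn}) and convexity. Therefore
\[
h(v)\le h_{n_i}(v)+\eta\le h_{n_i}(v')+2\|v-v'\|+\eta\le4\eta.
\]
This contradicts $v\in S$, and (\ref{claim}) is proved.

From (\ref{claim}) and (\ref{KD}) we get
\begin{equation}\label{face}
c\|Q(z-a)\|=g(Q(z-a))\qquad(z\in K).
\end{equation}
If $c=0$, then $\|P(y_n-z)\|\ge f_n(y_n-z)-\|g_n\|\to1$, which gives (\ref{GKX}). Suppose that $c>0$.
Taking $z=y_n$ in (\ref{face}) shows that $Qy_n\to Qa$ in norm. For any $z\in K$, (\ref{hn}) and
(\ref{det}) give $h_n(Q(y_n-z))\to0$. Hence $h(Q(a-z))=0$, that is,
\[
c\|Q(z-a)\|=-g(Q(z-a)).
\]
Comparison with (\ref{face}) yields $Qz=Qa$. So $Q$ is constant on $K$, and (\ref{GKX}) reduces to
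Lemma \ref{GK}.
\end{proof}

\begin{theorem}\label{Th1}
Let $Y$ be a strongly regular Banach space.
\begin{enumerate}
\item[(i)] If $X$ has WFPP, then $X\oplus_ZY$ has WFPP for every strictly monotone norm of $Z$.
\item[(ii)] If $X$ has weak normal structure, then $X\oplus_ZY$ has WFPP for every monotone norm of
$Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the sum fails WFPP, it contains a minimal set $K$. By Lemma \ref{main}, some sequence $(y_n)$ in
$K$ satisfies (\ref{GKX}).

(i) Fix $z\in K$. Since $\|y_n-z\|\le1$, every cluster point $t$ of $(\|Q(y_n-z)\|)$ satisfies
$\|(1,t)\|_Z\le1$, and strict monotonicity forces $t=0$. Thus $Qy_n\to Qz$ for every $z\in K$, so $Q$
is constant on $K$. Consequently $P$ maps $K$ isometrically onto a convex weakly compact subset of $X$.
As $X$ has WFPP, $T$ has a fixed point, contrary to the minimality of $K$.

(ii) The set $P(K)$ is convex and weakly compact, and its diameter is at most $1$. By (\ref{GKX}),
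$\sup_{x'\in P(K)}\|x-x'\|=1$ for every $x\in P(K)$. This is impossible in a space with weak normal
structure.
\end{proof}

\begin{remark}
Lemma \ref{refine} adapts the central idea of \cite{OA}: replace the terms of an average one at a time
by a common approximate fixed point, confine the possible outcomes in advance to a compact set, and
telescope. That paper uses an anchor point, obtained from an idempotent in a compact semigroup, and an
infinite tree. A related recurrent point is used in \cite{Ba}. Here Lemma \ref{dense} lets the weak
limit of any approximate fixed point sequence serve as the anchor, and one refinement of a slice
replaces the tree. Inequality (\ref{dual}) is what confines the argument to the summand $Y$.
\end{remark}

\begin{corollary}
Let $X$ have WFPP. If $Y$ is reflexive, has RNP, or is the dual of a space not containing $\ell_1$,
then $X\oplus_ZY$ has WFPP for every strictly monotone norm of $Z$.
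\end{corollary}

\begin{corollary}
If $X$ has weak normal structure and $Y$ is reflexive, then $X\oplus Y$ with the maximum norm has WFPP.
\end{corollary}

The space $c_0$ is not strongly regular, and for it we shall use alternative (b) of Lemma \ref{main}.
In the next three lemmas, $Y$ is isomorphic to an asymptotically uniformly smooth space. The first is a
version of the concentration inequality of Kalton and Randrianarivony \cite{KR}.

Let $\mathcal U_k$ be an ultrafilter on a set $\Lambda_k$, $k=1,\dots,l$, and let $F$ map
$\Lambda_1\times\dots\times\Lambda_l$ into a weakly compact set. Its \emph{partial limits} are
$F_l=F$ and
\[
F_{k-1}(\lambda_1,\dots,\lambda_{k-1})=\wlim_{\lambda_k\to\mathcal U_k}F_k(\lambda_1,\dots,\lambda_k).
\]
We call the vector $F_0$ the \emph{iterated limit} of $F$.

\begin{lemma}\label{conc}
For every $\varepsilon>0$ there is $\kappa(\varepsilon)>0$ with the following property. Suppose that
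$F$ takes values in $Y$ and that $\|F_k-F_{k-1}\|\le w_k$ pointwise, where
$0<w_k\le\kappa(\varepsilon)$ and $\sum w_k\le2$. Then, for any sets $A_k\in\mathcal U_k$, there are
$\lambda_k\in A_k$ with $\|F(\lambda_1,\dots,\lambda_l)-F_0\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $|\cdot|$ be an asymptotically uniformly smooth norm with $\|y\|\le|y|\le L\|y\|$. Choose
$0<\tau\le1/2$ such that $\bar\rho(t)\le\varepsilon t/(16L)$ for $t\le\tau$, and put
$\kappa(\varepsilon)=\tau\varepsilon/(2L)$. We select the $\lambda_k$ in turn, writing
$v_k=F_k(\lambda_1,\dots,\lambda_k)-F_0$.

If $|v_{k-1}|<\varepsilon/2$, any $\lambda_k\in A_k$ gives $|v_k|\le3\varepsilon/4$. Otherwise
$Lw_k\le\tau|v_{k-1}|$, and (\ref{aus}) shows that
$\lim_{\lambda_k\to\mathcal U_k}|v_k|\le|v_{k-1}|+\varepsilon w_k/16$. We can then choose
$\lambda_k\in A_k$ with $|v_k|\le|v_{k-1}|+\varepsilon w_k/8$. By induction,
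$|v_k|\le3\varepsilon/4+(\varepsilon/8)\sum_{i\le k}w_i\le\varepsilon$.
\end{proof}

Let $K$ be a minimal set in $X\oplus_ZY$ and fix $o\in K$. Given a partition
$\pi=\{0=s_0<s_1<\dots<s_l=1\}$ and positive integers $n_1,\dots,n_l$, put
\[
\Phi_k(x)=R_{n_k}\Bigl(o+\frac{1-s_k}{1-s_{k-1}}(x-o)\Bigr),\qquad
F^\pi(n_1,\dots,n_l)=\Phi_1\cdots\Phi_l(o).
\]
Let $c(\pi)\in K$ be the iterated limit of $F^\pi$, with all ultrafilters equal to $\mathcal U$. We
write $\mesh\pi=\max_k(s_k-s_{k-1})$.

\begin{lemma}\label{comb}
\begin{enumerate}
\item[(i)] If two partitions $\pi,\pi'$ contain the points $s<t$ and coincide outside $(s,t)$, then
$\|c(\pi)-c(\pi')\|\le2(t-s)$.
\item[(ii)] If $2\mesh\pi\le\kappa(\varepsilon)$, then there is $x\in K$ with
$\delta(x)\le\varepsilon$ and $\|Qx-Qc(\pi)\|\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_k=\Phi_1\cdots\Phi_k$, with $H_0$ the identity. The mapping $H_k$ is $(1-s_k)$-Lipschitz, and
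(\ref{res}) gives
\[
\|\Phi_kx-x\|\le\frac{s_k-s_{k-1}}{1-s_{k-1}}+n_k\delta(x).
\]
Hence $\|H_kx-H_{k-1}x\|\le s_k-s_{k-1}+n_k\delta(x)$. For $i<j$ it follows that
\begin{equation}\label{block}
\|H_jx-H_ix\|\le s_j-s_i+(n_{i+1}+\dots+n_j)\delta(x).
\end{equation}
Put $x_j=\Phi_{j+1}\cdots\Phi_l(o)$ for $j<l$ and $x_l=o$, so that $F^\pi=H_jx_j$. Let $W_{ij}$ be the
iterated limit of $H_ix_j$ in the variables $n_{j+1},\dots,n_l$. It depends only on $n_1,\dots,n_i$ and
on the points of $\pi$ outside $(s_i,s_j)$. We claim that
\begin{equation}\label{Wij}
\|F_j^\pi-W_{ij}\|\le s_j-s_i,\qquad\|F_i^\pi-W_{ij}\|\le s_j-s_i.
\end{equation}
For $j<l$, the first inequality follows from (\ref{block}), because $\delta(x_j)\le1/n_{j+1}$. For
$j=l$, it reads $\|H_ix_i-H_io\|\le1-s_i$, which is clear. The second inequality follows from the first
by taking limits in $n_j,\dots,n_{i+1}$.

To prove (i), take $s_i=s$ and $s_j=t$. The two partitions have the same $W_{ij}$, so
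$\|F_i^\pi-F_i^{\pi'}\|\le2(t-s)$. Now take limits in the remaining variables.

For (ii), take $i=j-1$ in (\ref{Wij}). This gives $\|F_j^\pi-F_{j-1}^\pi\|\le2(s_j-s_{j-1})$. Apply
Lemma \ref{conc} to $QF^\pi$, requiring that $n_1\ge1/\varepsilon$. The resulting value $x$ of $F^\pi$
lies in the range of $R_{n_1}$, so $\delta(x)\le\varepsilon$.
\end{proof}

The points $Qc(\pi)$ need not converge as the mesh tends to zero, so Lemma \ref{comb} does not yet give
(b). We shall find a convergent sequence of them by a boundedness argument with countable ordinals, of
the kind familiar from the Szlenk and Bourgain indices.

\begin{lemma}\label{exact}
The set $K$ contains an approximate fixed point sequence $(y_n)$ such that $(Qy_n)$ converges in norm.
\end{lemma}

\begin{proof}
Choose integers $1=L_0<L_1<\dots$, each dividing the next, such that $2/L_r\le\kappa(2^{-r})$ for
$r\ge1$. Let $\mathcal P_r$ be the division of $[0,1)$ into $L_r$ half-open intervals of equal length.

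A \emph{history of length} $r$ is a sequence $h=(\sigma_0,\dots,\sigma_r)$ of functions from $[0,1)$
into the countable ordinals with the following properties. Each $\sigma_j$ is constant on the intervals
of $\mathcal P_j$. Moreover, $\sigma_{j+1}(t)<\sigma_j(t)$ if $\sigma_j(t)>0$, and $\sigma_{j+1}(t)=0$
otherwise. The \emph{rank} of $h$ is $\min\sigma_r$, and $h$ is \emph{terminal} if $\sigma_r\equiv0$.
Extending a nonterminal history strictly decreases the maximum of its last function. Hence repeated
extension always reaches a terminal history after finitely many steps.

For a terminal $h$ and $t\in[0,1)$, take the least $j$ with $\sigma_j(t)=0$, and the interval of
$\mathcal P_j$ containing $t$. These intervals divide $[0,1)$, and their endpoints form a partition
$\pi(h)$. Extending $h$ by zero does not change $\pi(h)$.

For each countable $\alpha>0$, fix an ultrafilter on the set $[0,\alpha)$ containing all the sets
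$[\beta,\alpha)$ with $\beta<\alpha$. For $\alpha=0$, use the ultrafilter on $\{0\}$. We define
$V(h)\in Q(K)$ by recursion on $\max\sigma_r$. If $h$ is terminal, put $V(h)=Qc(\pi(h))$. Otherwise,
regard $V(h,\sigma_{r+1})$ as a function of the values of $\sigma_{r+1}$ on the intervals
$J\in\mathcal P_{r+1}$, listed from left to right. Let $V(h)$ be its iterated limit, where the variable
belonging to $J$ follows the ultrafilter fixed for the value of $\sigma_r$ on $J$. This description of
$V(h)$ is also valid, trivially, for terminal $h$.

Let $1\le j\le r$ and $I\in\mathcal P_j$. Suppose that two histories $h,h'$ of length $r$ have the same
$\sigma_0,\dots,\sigma_{j-1}$, and that their later functions agree outside $I$. We claim that
\begin{equation}\label{ham}
\|V(h)-V(h')\|\le2/L_j.
\end{equation}
If $\sigma_{j-1}=0$ on $I$, then $h=h'$, so assume otherwise. We use induction on the largest value
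taken by the last functions of $h$ and $h'$, for all $r\ge j$ at once. If both histories are terminal,
then $\pi(h)$ and $\pi(h')$ contain the endpoints of $I$ and coincide outside $I$, and Lemma
\ref{comb}(i) applies. If not, the induction hypothesis gives
$\|V(h,\sigma)-V(h',\sigma')\|\le2/L_j$ for all extensions such that $\sigma=\sigma'$ outside $I$. The
ultrafilters for the variables outside $I$ are the same for $h$ and $h'$. Take first the common limits
in the variables to the right of $I$, then the limits in the variables inside $I$, separately for
$\sigma$ and $\sigma'$, and finally the common limits in the variables to the left of $I$. This proves
(\ref{ham}).

In particular, if $h$ has length $r$, changing one of the $L_{r+1}$ values of $\sigma$ changes
$V(h,\sigma)$ by at most $2/L_{r+1}$. Consecutive partial limits therefore differ by at most this
number, and Lemma \ref{conc} gives an extension with
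\begin{equation}\label{step}
\|V(h,\sigma)-V(h)\|\le2^{-r-1}.
\end{equation}
If the rank of $h$ exceeds $\beta$, the lemma allows us to require in addition that $(h,\sigma)$ has
rank at least $\beta$.

Call a set $B\subset Q(K)$ $r$-\emph{large} if there are histories $h$ of length $r$ with $V(h)\in B$
whose ranks are unbounded below $\omega_1$. The set $Q(K)$ is $0$-large. If a countable union is
$r$-large, then so is one of its members. By (\ref{step}), if $B$ is $r$-large, then its closed
$2^{-r-1}$-neighbourhood in $Q(K)$ is $(r+1)$-large. Since $Q(K)$ is separable, we can successively
choose $r$-large sets $B_r$ with $\diam B_r\le2^{-r}$, such that $B_{r+1}$ lies in the closed
$2^{-r-1}$-neighbourhood of $B_r$.

For each $r$, take a history $h_r$ of length $r$ and positive rank with $V(h_r)\in B_r$. The sequence
$(V(h_r))$ is Cauchy. Repeated use of (\ref{step}) extends $h_r$ to a terminal history whose partition
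$\pi_r$ satisfies
\[
\|Qc(\pi_r)-V(h_r)\|\le2^{-r}.
\]
Since $h_r$ has positive rank, $\mesh\pi_r\le1/L_{r+1}$. Lemma \ref{comb}(ii) now provides $y_r\in K$
with $\delta(y_r)\le2^{-r-1}$ and $\|Qy_r-Qc(\pi_r)\|\le2^{-r-1}$. This is the required sequence.
\end{proof}

\begin{theorem}\label{Th2}
Let $Y$ be isomorphic to an asymptotically uniformly smooth Banach space.
\begin{enumerate}
\item[(i)] If $X$ has WFPP, then $X\oplus_ZY$ has WFPP for every strictly monotone norm of $Z$.
\item[(ii)] If $X$ has weak normal structure, then $X\oplus_ZY$ has WFPP for every monotone norm of
$Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{exact} and case (b) of Lemma \ref{main}, every minimal set in $X\oplus_ZY$ contains a
sequence satisfying (\ref{GKX}). The proof of Theorem \ref{Th1} used nothing else about $Y$.
\end{proof}

\begin{corollary}
Let $X$ have WFPP. If $Y$ is isomorphic to a subspace of $c_0$, or more generally is separable with
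Szlenk index at most $\omega$, then $X\oplus_ZY$ has WFPP for every strictly monotone norm of $Z$.
\end{corollary}

The proofs of Theorems \ref{Th1}(i) and \ref{Th2}(i) show that $Q$ is constant on every minimal set,
whatever the space $X$ is. This allows us to mix the two kinds of summands and to take infinitely many
of them.

\begin{corollary}
Let $1\le p<\infty$. Suppose that $X$ has WFPP, and that each of the spaces $Y_i$, $i\in I$, is
strongly regular or isomorphic to an asymptotically uniformly smooth space. Then the $\ell_p$-sum of
$X$ and all the $Y_i$ has WFPP.
\end{corollary}

\begin{proof}
For each $i$, the whole space is the $\ell_p$-sum of $Y_i$ and of the sum of the remaining spaces. So
every $Y_i$-coordinate is constant on a minimal set. Such a set would therefore lie in a translate of
$X$, which is impossible.
\end{proof}

\begin{remark}
In part (i) of both theorems, strict monotonicity is used only through the inequality
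$\|(1,t)\|_Z>1$ for $t>0$. Also, suppose that the norm of $Z$ is strictly monotone and $Y$ has property
asymptotic (P). By \cite[Lemmas 3 and 4]{PW} and Lemma \ref{GK}, every approximate fixed point sequence
in a minimal set then has a subsequence satisfying (b). Thus Lemma \ref{main} gives another proof of the
corresponding theorem of \cite{Wi1}, and with it of both theorems of \cite{PW}.
\end{remark}

Neither of Theorems \ref{Th1} and \ref{Th2} contains the other. The space $c_0$ is asymptotically
uniformly smooth but not strongly regular. The space $\ell_1$ has RNP but no asymptotically uniformly
smooth norm, since spaces with such a norm are Asplund \cite{JLPS}. Our arguments do not decide whether
part (i) holds for the maximum norm. Nor do they decide whether the theorems extend to every $Y$ with
separable dual, even when $X=\{0\}$.

\end{document}
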